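\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\J}{{\cal J}}
\newcommand{\Ph}{{\cal P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Pauli-Lubanski Scalar for $N$ Particles and the\\
Conservation Laws of 2+1-Dimensional Gravity}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We express the Pauli-Lubanski scalar $\J$ of an open 2+1-dimensional universe in 't Hooft's polygon variables for any number of particles. We then prove that $\J$ and the total mass $M$ are the only braid-invariant observables: the pure braid group acts ergodically on every level set of $(M,\J)$ in the space of Poincar\'e holonomies. This holds for all $N\ge3$, all positive masses, all $M<2\pi$ and all $\J$. It follows that almost every set of holonomies on each level belongs to a polygon slice, and that the $N$-body problem has no further Poincar\'e-invariant analytic constant of motion.
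\end{abstract}

\section{Introduction}

The polygon approach, proposed by 't Hooft in 1992 \cite{tHooft}, describes a time slice of 2+1-D gravity as a collection of flat polygons, each at rest in its own Lorentz frame. An edge has a length $L_i$ and moves perpendicular to itself with a rapidity $\eta_i$. The corner angles are functions of the rapidities and the masses. Time does not jump across an edge, so the total spin of an open universe cannot appear as a time shift. Welling and Bijlsma \cite{WB} found that it appears as a spatial shift along the cut that runs to infinity, and they computed the Pauli-Lubanski scalar $\J$ for two particles in one polygon. For two particles, $\J$ and the total mass $M$ exhaust the Poincar\'e invariants.

For $N$ particles the holonomies have $4N-6$ independent invariants. All of them are constant in time if the loops are dragged along with the particles. The loops become tangled, however, and returning to a standard set of loops changes the holonomies by a braid \cite{Carlip,CCV,FG}. An observable that can be read off without knowing this history must be braid invariant. The invariants $M$ and $\J$ of the total holonomy have this property, and expressions for them are known in link variables \cite{Matschull} and in Chern-Simons variables \cite{MS}. In this paper we show that there are no others.

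The closest earlier results concern the Lorentz parts of the holonomies alone. At fixed $M$ these form one of the compact spaces found by Deroin and Tholozan \cite{DT}. Maret \cite{Maret1} proved that the braid action on that space is ergodic, using the method of Goldman and Xia \cite{GX}. The orbit closures and the invariant probability measures have since been classified \cite{BFM,BM}. These theorems exclude new observables made of momenta. They say nothing about observables that contain the positions, as $\J$ does. With the positions included, the levels are non-compact and a single Dehn twist sends almost every point to infinity, so the recurrence on which that method rests is lost. We replace it by an argument that uses two twists near a tangency of their invariant circles.

Section 2 describes the phase space and states the main theorem. In section 3 we derive the polygon formula for $\J$ and construct polygon slices. Section 4 contains the proof of the theorem, and section 5 applies it to constants of motion.

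\section{Observables for $N$ Particles}

We use signature $(-++)$ and units $8\pi G=1$. The future unit vectors form a hyperbolic plane $H$, and $R(u,m)$ denotes the clockwise rotation over $m$ about $u\in H$. A spinless particle of mass $m_i>0$ with world line $y_i+\mathbb{R}u_i$ has the holonomy \cite{DJH}
\be
g_i\,x=\Lambda_ix+(1-\Lambda_i)y_i,\qquad \Lambda_i=R(u_i,m_i).
\ee
We fix the masses, with $\mu=\sum m_i<2\pi$. The loops are ordered so that a large counterclockwise circle has holonomy $g=g_1\cdots g_N$. If $gx=\Lambda x+q$ and $\Lambda=R(w,M)$, then $w$ is the center of mass velocity and
\be\label{J}
\J=-\langle q,w\rangle=-\langle gx-x,w\rangle\qquad\mbox{for every }x .
\ee

The translations can be regarded as first variations of the Lorentz parts \cite{Witten}. Let $q\mapsto\hat q$ be the linear identification of vectors with Lorentz generators for which $\exp(m\hat u)=R(u,m)$. To $(\Lambda,q)$ we assign the variation $\delta\Lambda=\hat q\Lambda$. The Poincar\'e product then becomes the Leibniz rule. Varying $R(w,M)$ with $\delta w=\hat yw$ gives $q=\delta M\,w+(1-\Lambda)y$. So a world line is the same thing as a tangent vector $\delta u_i=\hat y_iu_i$ to $H$, and
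\be\label{dM}
\J=\delta M .
\ee
The analogue of (\ref{dM}) for boosts is due to Goldman and Margulis \cite{GM}.

Two rotations with angles $m+m'<2\pi$ and centers at distance $d$ in $H$ compose according to \cite{DJH}
\be\label{two}
\cos\frac{m''}{2}=\cos\frac m2\cos\frac{m'}2-\sin\frac m2\sin\frac{m'}2\cosh d .
\ee
The product is a rotation as long as the right side exceeds $-1$, and its angle $m''$ increases with $d$ from $m+m'$ to $2\pi$. The velocities of an open universe with total deficit below $2\pi$ (compare \cite{CFGO}) form the set $U\subset H^N$ on which
\be\label{U}
\Lambda_1\cdots\Lambda_k=R(w_k,M_k),\qquad M_{k-1}+m_k\le M_k<2\pi\qquad(2\le k\le N).
\ee
Here $w_1=u_1$, $M_1=m_1$ and $M_N=M$. The braid group is generated by the exchanges
\be
(g_i,g_{i+1})\to(g_ig_{i+1}g_i^{-1},\,g_i).
\ee

\begin{lemma}\label{sector}
Every braid maps $U$ onto the corresponding set for the permuted masses. The sets $U_\epsilon=U\cap\{M<\mu+\epsilon\}$ are connected. Off the diagonal $u_1=\dots=u_N$ we have $dM\ne0$.
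\end{lemma}

\begin{proof}
Move $u_N$ along a geodesic to $w_{N-1}$. Then move $u_{N-1}$ to $w_{N-2}$ while keeping $u_N=w_{N-1}$, and continue in this way. By (\ref{two}) this path reaches the diagonal without increasing $M$. Hence $U$ and $U_\epsilon$ are connected.

By (\ref{two}), $U$ is open. It is also closed in the set where $\Lambda$ is a non-trivial rotation, because along a sequence that converges in that set all the $M_k\in[m_1,M]$ stay away from $0$ and $2\pi$. So $U$ is the component of that set which contains the diagonal. Braids preserve both $\Lambda$ and the diagonal, which proves the first claim.

Finally,
\be\label{sum}
\delta M=\J=-\sum_i\langle(1-\Lambda_i)y_i,\,(\Lambda_1\cdots\Lambda_{i-1})^{-1}w\rangle .
\ee
If this vanishes for all $y_i$, we find successively $u_1=w$, $u_2=w$, and so on.
\end{proof}

Let $Q$ be the quotient of $U$, with the diagonal removed, by the Lorentz group. It is a manifold of dimension $2N-3$. The holonomies modulo Poincar\'e transformations form its tangent bundle $\Ph=TQ$, on which braids act by the derivative of their action on $Q$. A level $\Ph_{M,\J}$ is a manifold of dimension $4N-8$. It is an affine bundle over the level $Q_M$ of $M$, which is the space of \cite{DT}. ``Almost everywhere'' will refer to Lebesgue measure on this manifold.

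A \emph{Dehn twist} is the pure braid that conjugates a block $g_i,\dots,g_j$ by the product $g_i\cdots g_j$, or any conjugate of such a braid. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge3$, $\mu<M<2\pi$ and $\J\in\mathbb{R}$, and let $p\ge1$ be an integer. A measurable function on $\Ph_{M,\J}$ that is invariant under the $p$-th powers of all Dehn twists is constant almost everywhere.
\end{theorem}

Thus the pure braid group, and each of its subgroups of finite index, acts ergodically on every level. Almost every orbit is dense in its level. A continuous function on $\Ph$ that is braid invariant, or that has only finitely many images under pure braids, is a function of $M$ and $\J$.

\section{Pauli-Lubanski Scalar on a General Tessellation}

Consider a slice made of finitely many polygons, whose edges form a connected graph that reaches infinity. Vertices may have any valence. Each unbounded polygon $P$ has two infinite sides, with a chain of finite sides between them. We walk along these chains in counterclockwise order, keeping $P$ on our right. Pushed slightly into the polygons, this closed walk can be deformed into a large circle. Its development in Minkowski space therefore runs from a point $x$ to $gx$, and $gx-x$ is the sum of the side vectors.

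In the frame of $P$ these vectors have no time component. Let $\xi_P$ be the rapidity of $w$ in that frame, and $\psi_s$ the angle between the side $s$ and the spatial part of $w$. Then (\ref{J}) gives
\be\label{general}
\J=-\sum_{P\ {\rm unbounded}}\sinh\xi_P\sum_{s\subset\partial P\ {\rm finite}}L_s\cos\psi_s .
\ee
The coefficients depend only on the angles and the rapidities. Since $g$ does not change in a transition, neither does (\ref{general}).

For a single polygon with one infinite edge this becomes completely explicit. Let the finite sides be $L_1,\dots,L_r$ in the order of the walk, so that each edge occurs twice, and let the corner angles be $\omega_0,\dots,\omega_r$. The wedge missing at infinity has the angle
\be
2\Sigma=\pi+\sum_{t=0}^r(\pi-\omega_t),
\ee
which we take to lie between $0$ and $2\pi$. With the $x$-axis along its bisector, the infinite sides have the directions and velocities
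\[
e_\pm=(0,\cos\Sigma,\pm\sin\Sigma),\qquad
n_\pm=(\cosh\eta,\ \sinh\eta\sin\Sigma,\ \mp\sinh\eta\cos\Sigma),
\]
where $\eta>0$ if they move into the wedge. The matrix $\Lambda$ is a rotation over $2\Sigma$ times a boost over $2\eta$, so $\cos\frac12M=\cosh\eta\cos\Sigma$. It maps $e_+,n_+$ to $e_-,n_-$, and hence fixes
\[
n_\pm+\sinh\eta\cot\Sigma\;e_\pm=(\cosh\eta,\ \sinh\eta/\sin\Sigma,\ 0).
\]
Normalizing this vector gives $w^1=\sinh\eta/\sin\frac12M$. The side $s$ makes an angle $\Sigma+\pi-\sum_{t<s}(\pi-\omega_t)$ with the $x$-axis. For any number of particles we obtain
\be\label{one}
\J=\frac{\sinh\eta}{\sin\frac12M}\sum_{s=1}^rL_s\cos\Big(\Sigma-\sum_{t<s}(\pi-\omega_t)\Big).
\ee

For two particles, in the notation of \cite{WB}, the sides are $L_1,L_1,L_2,L_2$ and the corners are $\alpha_2,\ 2\pi-2\beta_1,\ \alpha_3,\ 2\pi-2\beta_2,\ \alpha_1$. The sum in (\ref{one}) then equals
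\[
-2L_1\sin\beta_1\sin\Big(\beta_2+\frac{\alpha_2-\alpha_1-\alpha_3}2\Big)
+2L_2\sin\beta_2\sin\Big(\beta_1+\frac{\alpha_1-\alpha_2-\alpha_3}2\Big),
\]
which reproduces their result. For small masses and velocities, (\ref{sum}) gives the classical limit $\J=\sum m_i\,\vec y_i\times(\vec v_i-\vec v_{\rm com})$.

It is not obvious that a given point of $\Ph$ comes from a polygon slice at all. Theorem \ref{main} settles this up to a null set.

\begin{corollary}\label{real}
On every level $\Ph_{M,\J}$, the holonomies of polygon slices contain an open dense set of full measure.
\end{corollary}

\begin{proof}
We first construct one slice for each $M$. If particle $N$ has rapidity $\xi$, its cut has a deficit $2\beta\in(0,2\pi)$ and a rapidity $\eta$ given by \cite{tHooft}
\[
\cosh\eta\;e^{i\beta}=\cos\tfrac12m_N+i\cosh\xi\,\sin\tfrac12m_N .
\]
Let the other particles be at rest. Then (\ref{two}) reads $\cos\frac12M=\cosh\eta\cos\Sigma$ with $\Sigma=\beta+\frac12(\mu-m_N)$. As $\xi$ grows from $0$, every $M\in(\mu,2\pi)$ is reached before $\Sigma$ can reach $\pi$. So there is an unbounded convex polygon with the exterior angles $\frac12m_1,\dots,\frac12m_{N-1},\beta$. Glue it to its mirror image, with rapidity $\eta$ on the infinite side that leaves the last corner and zero on all other sides. This slice has velocities in $U$ and mass $M$. A reflection reverses $\J$, so $\J=0$.

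Next we show that all nearby holonomies are realized too. In each polygon, join an interior point to the corners, and draw from it the two rays parallel to the infinite sides. This leaves triangles, half-strips and sectors, each spanned by three points or directions. After a small change of the holonomies, move the particle vertices to the new world lines. Keep one developed copy of every other vertex and ray direction, and obtain the remaining copies from the new holonomies. The pieces are still planar, spacelike and non-degenerate, and their sides match. Seen along the world line of a vertex, their angles add up to the required total modulo $2\pi$, and hence exactly, by continuity. So they form a slice.

The interior of the set of realized holonomies thus contains a point of $\Ph_{M,0}$. Since $\J$ is a non-zero linear function on each fiber of $TQ$, this interior meets $\Ph_{M,\J}$ for small $\J$. By rescaling the lengths it does so for all $\J$. It is braid invariant, because a braid only changes the loops. Now apply Theorem \ref{main} to its indicator function.
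\end{proof}

\section{Absence of Further Observables}

\subsection*{Two systems of coordinates}

We use the chains of triangles introduced by Maret \cite{Maret2}. Suppose that $u_k\ne w_{k-1}$ for all $k\ge2$. The excluded set has dimension $2N-5$, so it is null in every $Q_M$. By (\ref{two}), the triangle $(w_{k-1},u_k,w_k)$ is determined up to a Lorentz transformation by $M_{k-1}$ and $M_k$, and its vertices are distinct. Consecutive triangles are hinged at $w_k$. Let $\theta_k$ be the clockwise angle at $w_k$ from $u_{k+1}$ to $u_k$. Then $(\theta_k,M_k)$, $2\le k\le N-1$, are coordinates on $Q_M$ and range over a torus times an open simplex.

On $\Ph_{M,\J}$ we add the coordinates $a_k=\delta\theta_k$ and $\J_k=\delta M_k$. By (\ref{dM}), $\J_k$ is the Pauli-Lubanski scalar of the first $k$ particles. The twist of these particles rotates $u_1,\dots,u_k$ over $M_k$ about $w_k$, so it acts by
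\be\label{twist}
\theta_k\to\theta_k+M_k,\qquad a_k\to a_k+\J_k .
\ee

Fix $k$. We write $(\theta,\ell,a,b)$ for $(\theta_k,M_k,a_k,\J_k)$ and $\tau$ for the twist (\ref{twist}). We collect the other angles in $\phi$ and the other $M_i$, including $M$, in $\nu$.

A second chart arises if we first combine particles $k$ and $k+1$, writing $\Lambda_k\Lambda_{k+1}=R(w',\ell')$. Apply Lemma \ref{sector} to the three rotations $R(w_{k-1},M_{k-1})$, $\Lambda_k$, $\Lambda_{k+1}$ and to the braid that brings the last two to the front. This gives
\be\label{range}
m_k+m_{k+1}\le\ell'\le M_{k+1}-M_{k-1}.
\ee
Where both inequalities are strict, we replace the two triangles at $w_k$ by $(u_k,u_{k+1},w')$ and $(w_{k-1},w',w_{k+1})$. Let $\theta'$ be the clockwise angle at $w'$ from $w_{k-1}$ to $u_k$. In the definitions of $\theta_{k-1}$ and $\theta_{k+1}$, when these are present, we replace $u_k$ and $u_{k+1}$ by $w'$. This gives coordinates $(\theta',\ell',\phi',\nu)$, in which $\theta'$, $\ell'$ and $\phi'-\phi$ are smooth functions of $(\theta,\ell,\nu)$ alone. In particular
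\[
D=\frac{\partial(\theta',\ell')}{\partial(\theta,\ell)}\ne0 .
\]
Put $a'=\delta\theta'$ and $b'=\delta\ell'$. The twist $\tau'$ of the pair acts by $\theta'\to\theta'+\ell'$, $a'\to a'+b'$. The vector field $Y=\partial/\partial\theta'$ rotates $u_k$ and $u_{k+1}$ about $w'$.

Let $d_1,d_2>0$ be the distances from $w_k$ to $u_k$ and $u_{k+1}$. They do not depend on $\theta$, and
\[
\cosh d(u_k,u_{k+1})=\cosh d_1\cosh d_2-\sinh d_1\sinh d_2\cos\theta .
\]
By (\ref{two}), $\partial_\theta\ell'$ is $\sin\theta$ times a positive smooth function. Hence (\ref{range}) is strict when $\sin\theta\neq0$.

At $\theta=0$, where $\ell'$ is smallest, the upper bound is still strict. The lower bound is attained only if $u_k=u_{k+1}$. In that case $\nu$ determines $d(w_{k-1},u_k)$ and therefore $\ell$. So for given $\nu$ both charts are valid at $\theta=0$, except for at most one value of $\ell$.

With $V=Y\ell=-\partial_\theta\ell'/D$ we conclude that $V\ne0$ when $\sin\theta\ne0$, and that at $\theta=0$
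\be\label{tangent}
\partial_\theta\ell'=0,\qquad\partial_\theta^2\ell'\ne0,\qquad\partial_\ell\ell'\neq0,\qquad\kappa:=\partial_\theta V\ne0 .
\ee
The invariant circles of the two twists are tangent there.

\subsection*{A counting lemma}

\begin{lemma}\label{count}
Let $(\theta,\ell)$ range over the torus $(\mathbb{R}/2\pi\mathbb{Z})^2$ and let $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] Fix $C>0$ and a measurable function $\theta_0(\ell)$. The number of integers $|n|\le C\lambda$ with $|\theta+n\ell-\theta_0(\ell)|\le C/\lambda$ (mod $2\pi$) is a function whose $L^2$ norm stays bounded.
\item[(ii)] Fix $\sigma>0$. The number of multiples $n$ of $p$ in $[\lambda,2\lambda]$ with $\theta+n\ell\in[\sigma/n,(\sigma+1)/n]$ (mod $2\pi$) converges weakly in $L^2$ to the constant $(\log2)/2\pi p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A shift of $\theta$ removes $\theta_0$. For $n\ne n'$ the map $(\theta,\ell)\mapsto(\theta+n\ell,\theta+n'\ell)$ preserves Haar measure, so the events that we count are pairwise independent. The mean $E$ of their number is bounded, and the second moment is at most $E+E^2$.

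(ii) The mean is $\sum1/2\pi n$, which has the stated limit. The $n$-th indicator function contains only Fourier modes proportional to $(1,n)$. A given non-zero mode is therefore absent for large $\lambda$. Together with (i) this gives weak convergence.
\end{proof}

\subsection*{From twists to continuous symmetries}

From now on $f$ is a function as in Theorem \ref{main}. We may assume that it is bounded and Borel and, the group being countable, that it is invariant at every point.

\begin{proposition}\label{key}
Almost everywhere, $f$ is independent of $a$ and $\theta$.
\end{proposition}

The idea is to twist $n$ times, arriving within $1/n$ of the tangency, to rotate the pair over an angle of order $1/n^2$, and to untwist. The small rotation hardly changes $f$, while the whole operation shifts $a$ by a finite amount.

\begin{proof}
All the maps below preserve $\nu$ and $\delta\nu$. By Fubini's theorem we may fix their values and assume that $\J_i\ne0$ for $2\le i\le N-1$, $i\ne k$. The $p$-th powers of the twists (\ref{twist}) with $i\neq k$ then translate $(\phi,\delta\phi)$ by a lattice. The quotient is a compact group $K$, which is trivial for $N=3$.

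We regard $f$ as a function of $(\theta,\ell,a,b)$ and a point of $K$, and use Lebesgue measure times Haar measure. We do the same in the primed chart. The change of chart acts on $K$ by translations and has Jacobian $D^2$. Let $\rho^s$ be the derivative of the flow of $Y$. In the primed chart it shifts $\theta'$ by $s$ and changes nothing else, so it commutes with $\tau'$.

Take $A>1$ and a compact interval $I$ that avoids the exceptional value of $\ell$. Let $B$ be the compact set
\[
\ell\in I,\qquad|a|\le A,\qquad 1/A\le|b|\le A .
\]
Below, $n$ runs over the multiples of $p$ in $[\lambda,2\lambda]$, and
\[
E_n=\{z\in B:\ \theta+n\ell\in[\sigma/n,(\sigma+1)/n]\ ({\rm mod}\ 2\pi)\},\qquad
S_{n,t}=\tau^{-n}\rho^{t/n^2}\tau^n ,
\]
with $0\le t\le1$. The number $\sigma$ is chosen in the first step. Constants $C$ and error terms are uniform in $\lambda$, $n$, $t$ and $z$.

\medskip\noindent\emph{Step 1: $S_{n,t}$ hardly changes $f$.}
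For $z\in E_n$, the point $\tau^nz$ has the coordinates $(x/n,\ \ell,\ a+nb,\ b)$ with $\sigma\le x\le\sigma+1$. At this point
\[
b'=xb\,\partial^2_\theta\ell'+b\,\partial_\ell\ell'+\delta\nu\cdot\partial_\nu\ell'+O(1/\lambda),
\]
where the derivatives are taken at $\theta=0$. By (\ref{tangent}) we can fix $\sigma$ so large that $|b'|\ge1$ for all large $\lambda$. Again by (\ref{tangent}), the line $\theta=0$ over a neighborhood of $I$ is a smooth graph $\theta'=\theta_0(\ell')$. So on $\tau^nE_n$ we have
\[
1\le|b'|\le C,\qquad|a'|\le C\lambda,\qquad|\theta'-\theta_0(\ell')|\le C/\lambda .
\]

Every such point has the form $\tau'^{\,n'}z'$, where $n'$ is a multiple of $p$ with $|n'|\le C\lambda$, the point $z'$ lies in a fixed compact set $B'$ of the primed chart, and $|\theta'+n'\ell'-\theta_0(\ell')|\le C/\lambda$ at $z'$. No point lies in more than $2A^2+1$ of the sets $\tau^nE_n$, and $D^{\pm1}$ is bounded on them. By Lemma \ref{count}(i) and the Cauchy-Schwarz inequality,
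\be\label{bound}
\sum_n\int_{\tau^nE_n}h\ \le\ C\,\|h\|_{L^2(B')}
\ee
for every $h\ge0$ that is invariant under $\tau'^{\,p}$.

We apply this to
\[
h_\lambda=\int_0^1|f\circ\rho^{t/\lambda^2}-f|\,dt .
\]
Translations are continuous in $L^2$, so $\|h_\lambda\|_{L^2(B')}\to0$. Moreover $h_n\le4h_\lambda$ for $\lambda\le n\le2\lambda$. Since $\tau^n$ preserves both $f$ and the measure, (\ref{bound}) yields
\be\label{small}
\int_0^1dt\sum_n\int_{E_n}|f\circ S_{n,t}-f|\ \longrightarrow\ 0 .
\ee

\medskip\noindent\emph{Step 2: $S_{n,t}$ is nearly a shift of $a$.}
The components of $Y$ in the unprimed chart are smooth functions of $(\theta,\ell,\nu)$. We follow $\rho^s$ from $\tau^nz$ for a time $t/n^2$. The tangent vector has size $O(\lambda)$. Hence $\theta,\ell,\phi$ change by $O(\lambda^{-2})$, and $a,b,\delta\phi$ change by $O(\lambda^{-1})$. Along this path $\theta=O(1/\lambda)$ and $a=nb+O(1)$, so
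\[
\frac{db}{ds}=a\,\partial_\theta V+b\,\partial_\ell V+\delta\nu\cdot\partial_\nu V=n\kappa(\ell)b+O(1).
\]
Thus $b$ changes by $t\kappa b/n+O(\lambda^{-2})$. Applying $\tau^{-n}$ we find, on $E_n$,
\be\label{shift}
S_{n,t}=S_t+O(1/\lambda),\qquad S_t:\ a\to a-t\kappa(\ell)b ,
\ee
where $S_t$ fixes all other coordinates.

\medskip\noindent\emph{Step 3: the limit.}
All the sets $S_{n,t}E_n$ and $S_tB$ lie in one compact set $B^+$. On $S_{n,t}E_n$ we still have $|\theta+n\ell|\le C/\lambda$. The maps $S_{n,t}$ are injective, with Jacobians bounded above and below, and $S_t$ preserves the measure. By Lemma \ref{count}(i), every $h\ge0$ satisfies
\[
\sum_n\int_{E_n}\big(h\circ S_{n,t}+h\circ S_t\big)\le C\,\|h\|_{L^2(B^+)} .
\]
Take $h=|f-f_0|$, where $f_0$ is continuous and as close to $f$ in $L^2(B^+)$ as we wish. By (\ref{shift}), $f_0\circ S_{n,t}-f_0\circ S_t$ tends to zero uniformly on the sets $E_n$, whose measures have a bounded sum. So we may replace $S_{n,t}$ by $S_t$ in (\ref{small}). Lemma \ref{count}(ii) now gives
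\[
\int_B\int_0^1|f\circ S_t-f|\,dt=0 .
\]
Countably many sets $B$ cover almost all points, and $\kappa b\ne0$ on them. Hence $f$ is independent of $a$.

Invariance under $\tau^p$ now says that $f$ is invariant under $\theta\to\theta+p\ell$. For almost every $\ell$ this is an irrational rotation, so $f$ is independent of $\theta$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, applied to every $k$, the function $f$ depends only on the $M_k$ and $\J_k$ with $2\le k\le N-1$. Fix $k$, put $\gamma=g_kg_{k+1}$, and consider the braid
\[
(g_1,\dots,g_N)\to(g_k,\ g_{k+1},\ \gamma^{-1}g_1\gamma,\dots,\gamma^{-1}g_{k-1}\gamma,\ g_{k+2},\dots,g_N).
\]
It carries $Y$ to the field $\partial/\partial\theta_2$ of the reordered system. It also preserves the hypothesis on $f$, since conjugates of twists are twists. Proposition \ref{key} for the reordered system shows that $f$ is invariant under the addition of multiples of $Y$ to the tangent vector, and under $\rho^s$.

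Now $YM_k=V$ and $YM_i=0$ for $i\ne k$. On the set $0<\theta_k<\pi$, where $V\neq0$, the first invariance gives $V\,\partial f/\partial\J_k=0$ in the sense of distributions. So $f$ does not depend on any $\J_k$. The second invariance then gives $V\,\partial f/\partial M_k=0$. The $M_k$ range over a simplex, which is connected, so $f$ is constant.
\end{proof}

\section{Analytic Constants of Motion}

A constant of motion need not be a single-valued function on $\Ph$, since different universes may have the same holonomies. We therefore consider a wider class of quantities.

An \emph{analytic constant of motion} $F$ assigns to a slice, equipped with a frame and a system of loops, a Poincar\'e-invariant real-analytic function defined near its holonomies. The functions of neighboring slices must continue each other. A change of frame or loops must change the function by the corresponding substitution. The value of $F$ thus depends only on the slice, and it is conserved because the holonomies are.

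We assume that $F$ is defined on a connected family of slices that includes the static ones. These are the cone metrics $\prod|\zeta-\zeta_i|^{-m_i/\pi}|d\zeta|^2$ with distinct $\zeta_i\in\mathbb{C}$ \cite{DJH}. Both $M$ and $\J$ are examples of such an $F$.

\begin{theorem}\label{analytic}
For $N\ge3$, every analytic constant of motion satisfies $dF\wedge dM\wedge d\J=0$.
\end{theorem}

\begin{proof}
We describe the world lines by their positions $y\in\mathbb{R}^{2N}$ at $t=0$ and their velocities $v\in\mathbb{R}^{2N}$. Near the holonomy $(y^0,0)$ of a static slice, expand
\[
F=\sum_{n,n'}F_{n,n'}(y-y^0,v),
\]
where $F_{n,n'}$ is homogeneous of degree $n$ in $y-y^0$ and $n'$ in $v$. Invariance under time translations gives $v\cdot\partial_yF_{n,n'}=0$. The operators $v\cdot\partial_y$ and $(y-y^0)\cdot\partial_v$ generate $sl(2)$, acting on the polynomials of total degree $n+n'$. A non-zero $F_{n,n'}$ is a highest weight vector of weight $n'-n$, so $n\le n'$. (This is the familiar bound on the degree of a flat Killing tensor.)

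Cauchy's estimate gives $|F_{n,n'}|\le C(|y-y^0|/r)^n(|v|/r)^{n'}$ for some $r>0$, also for complex arguments. Since $n\le n'$, the series converges whenever
\[
|v|\,\max(1,|y-y^0|/r)<r .
\]
So $F$ extends to a single analytic function near the whole plane $v=0$. By analytic continuation, this function represents $F$ at every static slice that we reach by moving the $\zeta_i$ and carrying the loops along. It is invariant under Euclidean motions. Closed paths of the $\zeta_i$ produce every pure braid. Hence each pure braid preserves this function near one point of the plane $v=0$, and therefore near the whole plane.

Now expand about $y=0$, writing $F=\sum F^{(n)}$ with $F^{(n)}$ a homogeneous polynomial of degree $n$ in $y$ whose coefficients are analytic for small $v$. Braids and Lorentz transformations act linearly on $y$, and the generators of translations lower the degree by one. So each $F^{(n)}$ has all these invariances separately.

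For small $\epsilon$, (\ref{two}) shows that all velocities in $U_\epsilon$ are small in the rest frame of particle 1. Evaluating $F^{(n)}$ in that frame extends it to a Poincar\'e-invariant analytic function on $TU_\epsilon$. By Lemma \ref{sector} this set is connected and braid invariant, so $F^{(n)}$ is invariant under pure braids on all of it. By Theorem \ref{main} it is constant on each level with $M<\mu+\epsilon$. Hence $dF^{(n)}\wedge dM\wedge d\J=0$.

Summing over $n$ proves the claim near $y=v=0$. It extends by analytic continuation along the plane $v=0$, and from there to the whole family of slices.
\end{proof}

\section{Discussion}

The two observables identified in \cite{WB} for two particles remain a complete list for any number of particles, and (\ref{general}) gives the second of them in polygon variables. Without gravity the exchanges merely permute the particles, and all $4N-6$ invariants of the world lines are conserved. For arbitrarily small masses only two survive braiding. Theorem \ref{analytic} is a counterpart, for 2+1-D gravity, of the theorems of Bruns and Poincar\'e in celestial mechanics. The model can be solved locally by cutting and pasting, but for $N\ge3$ it has no complete set of global, Poincar\'e-invariant analytic integrals.

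For quantization, Theorem \ref{main} means that one cannot first divide the holonomies by the braid group and then quantize the functions that remain. Only functions of $M$ and $\J$ would be left, whatever the value of $N$. A related obstruction is known for the vacuum torus \cite{GL}. The polygon variables retain more information, because they describe a slice as well as its holonomies.

Our results concern spinless particles in an open universe with $M<2\pi$ and no cosmological constant. The ergodicity is a property of the braid group and not of the time evolution. It does not exclude constants of motion that are neither analytic nor determined by the holonomies, such as the final velocities in a scattering process. Corollary \ref{real} uses vertices of any valence and does not identify the exceptional null set. Closed universes, and universes with spacelike total momentum, are not covered by our proof.

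\end{document}
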